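\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,textwidth=15cm]{geometry}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}

\title{Moments and tails of polynomial chaoses generated by log-concave random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove dimension-free moment and tail estimates for decoupled chaoses of every order generated by arbitrary log-concave random vectors, with no independence of coordinates. The estimates are deterministic and involve only the coefficients and the one-dimensional marginals. They are two-sided for all log-concave vectors in order two, and in every order when the marginals are at least as heavy as Gaussian ones. For each tensor of coefficients they determine, up to constants, the largest moments possible in the log-concave class. As an application we obtain a Hanson--Wright inequality for log-concave vectors.
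\end{abstract}

\section{Introduction}
Our subject is the size of multilinear forms in independent random vectors whose coordinates may be dependent. Two definitions are needed to describe the problem.

\begin{defi}
A random vector $X$ is \emph{log-concave} if it has a log-concave density on the affine hull of its support, and \emph{isotropic} if $\E X=0$ and $\Cov X=\Id$. For $p\ge1$, the \emph{centroid body} $Z_p(X)$ of any random vector with finite $p$-th moment is the symmetric compact convex set given by
\[
\sup_{x\in Z_p(X)}\ip{\theta}{x}=\|\ip{\theta}{X}\|_p .
\]
\end{defi}

\begin{defi}
Let $X_i\in\R^{n_i}$, $i\le d$, be independent random vectors and let $A\in\bigotimes_{i\le d}\R^{n_i}$. The \emph{decoupled chaos} of order $d$ with coefficients $A$ is
\[
S=\ip{A}{X_1\otimes\dots\otimes X_d}.
\]
\end{defi}

Adamczak \cite{A} showed that moment inequalities for seminorms of the vectors $X_i$ tensorize. This bounds $\|S\|_p$ by expected suprema of other chaoses, and he pointed out the need for deterministic bounds instead. Such bounds were found by Lata\l a \cite{L} for Gaussian vectors, and by Adamczak and Lata\l a \cite{AL} for exponential coordinates and, when $d\le3$, for coordinates with log-concave tails. Meller \cite{M} recently treated all orders; see \cite{Zhao} for Banach-valued versions. All these formulas require independent coordinates. For general log-concave vectors, the argument of \cite{A} can now be combined with Zhang's comparison of weak and strong moments \cite{Zhang}, but the expected suprema remain.

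We remove them. In Section \ref{chaos} we show that Lata\l a's Gaussian bound holds for \emph{all} isotropic log-concave vectors, once each one-element block of a partition is also allowed to range over $Z_p(X_i)$. This contains both Lata\l a's theorem and Paouris' inequality \cite{P}. For $d=2$ we obtain, with no further assumptions,
\[
\|\ip{X}{AY}\|_p\asymp\sup_{x\in Z_p(X),\,y\in Z_p(Y)}\ip{x}{Ay}+\sqrt p\,\Big(\sum_{l>p}s_l^2\Big)^{1/2},
\]
where $s_1\ge s_2\ge\dots$ are the singular values of $A$. The main step, carried out in Section \ref{width}, is an estimate for the width of one centroid body with respect to another log-concave measure. Section \ref{appl} treats quadratic forms in a single vector.

We write $|\cdot|$ for the Euclidean (Hilbert--Schmidt) norm of a vector, matrix or tensor, and $|v|_D^2=\ip{Dv}{v}$. The letter $G$ denotes a standard Gaussian vector independent of everything else, $H(\nu|\mu)$ is relative entropy and $I(\cdot\,;\cdot)$ is mutual information. The constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend at most on $d$.

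Let $X$ have a log-concave law $\mu$. If $f$ is a polynomial of degree at most $k$, or a seminorm (with $k=1$), then \cite{CW}
\begin{equation}\label{reg}
\|f(X)\|_q\le C_k(q/p)^k\|f(X)\|_p,\qquad q\ge p\ge1 .
\end{equation}
Expanding the exponential, we get for every seminorm $\varphi$
\begin{equation}\label{exp}
\E\exp\big(cp\,\varphi(X)/\|\varphi(X)\|_p\big)\le e^p .
\end{equation}
The entropy inequality
\begin{equation}\label{DV}
\int f\,d\nu\le H(\nu|\mu)+\log\int e^f d\mu,
\end{equation}
valid for all probability measures, then gives
\begin{equation}\label{ent}
\int\varphi\,d\nu\lesssim\Big(1+\frac{H(\nu|\mu)}p\Big)\|\varphi(X)\|_p,\qquad
\int x\,d\nu\in C\Big(1+\frac{H(\nu|\mu)}p\Big)Z_p(X).
\end{equation}
The only recent result on which our proofs rely is the following extension of the thin-shell bound of \cite{CK}.

\begin{theorem}[Letwin \cite{Le}]\label{letwin}
If $X$ is isotropic and log-concave, then $\Var\ip{MX}{X}\le8|M|^2$ for every symmetric matrix $M$.
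\end{theorem}

By duality, for every square-integrable $g$,
\begin{equation}\label{dual}
|\Cov(g(X),X\otimes X)|^2\le8\,\Var\, g(X).
\end{equation}

We call a vector \emph{regular} if it is symmetric, isotropic, log-concave and compactly supported. Replacing an isotropic $X$ by $(X-X')/\sqrt2$, where $X'$ is an independent copy, changes $Z_p(X)$ and $\|S\|_p$ by a factor of at most $\sqrt2$. Conditioning on large balls and renormalizing preserves all moments in the limit. So in Theorems \ref{W}, \ref{main} and \ref{two} we may assume that the isotropic vectors are regular.

\section{Centroid bodies and suprema of log-concave processes}\label{width}

The result of this section says that, when tested against a centroid body, no log-concave vector is larger on average than the $p$-th moment bound for a Gaussian one.

\begin{theorem}\label{W}
Let $X$ be isotropic and log-concave, and let $Y$ be centered and log-concave with $\Cov Y\preceq\Id$. For every matrix $A$ and $p\ge2$,
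\[
\E\sup_{x\in Z_p(X)}\ip{x}{AY}\lesssim\sqrt p\,\Big(|A|+\sup_{x\in Z_p(X)}|A^Tx|\Big).
\]
\end{theorem}

The proof rests on five lemmas. In them $X$ is regular, $\mu$ is its law and $\Lambda(\theta)=\log\E e^{\ip\theta X}$.

\begin{lemma}\label{tilt}
The eigenvalues $\lambda_i$ of $\nabla^2\Lambda(\theta)$ satisfy $\sum_i\log^2\lambda_i\le8\ip{\theta}{\nabla\Lambda(\theta)}$.
\end{lemma}
\begin{proof}
The matrix $\Gamma_s=\nabla^2\Lambda(s\theta)$ is the covariance of the log-concave law proportional to $e^{s\ip\theta x}\mu$. By (\ref{dual}),
\[
|\Gamma_s^{-1/2}\Gamma_s'\Gamma_s^{-1/2}|^2\le8\ip{\Gamma_s\theta}\theta .
\]
Choose the eigenvalues and eigenvectors of $\Gamma_s$ analytically in $s$. In this basis the matrix on the left has diagonal entries $(\log\lambda_i(s))'$. Since $\Gamma_0=\Id$, the Cauchy--Schwarz inequality gives $\sum\log^2\lambda_i(1)\le8\int_0^1\ip{\Gamma_s\theta}\theta ds=8\ip\theta{\nabla\Lambda(\theta)}$.
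\end{proof}

The next lemma provides a substitute for translates of the Gaussian measure.

\begin{lemma}\label{shift}
For $p\ge1$ and $x\in\frac14Z_p(X)$ there is a log-concave probability measure $\nu_x$ with mean $x$ and covariance at most $3\,\Id$ such that
\[
H(\nu_x|\mu)\le9p,\qquad\Big\|\log\frac{d\nu_x}{d\mu}\Big\|_{L^2(\nu_x)}\lesssim p .
\]
\end{lemma}
\begin{proof}
If $\|\ip\theta X\|_p=2p$, then symmetry and the bound $e^u\ge(eu/p)^p$, $u\ge0$, give $\Lambda(\theta)\ge p$. By convexity, $\Lambda(\theta)\ge\frac12\|\ip\theta X\|_p$ whenever this norm is at least $2p$. Hence the Legendre transform satisfies $\Lambda^*\le p$ on $\frac12Z_p(X)$.

The point $x$ is interior to the support of $\mu$, so $x=\nabla\Lambda(\theta)$ for some $\theta$, and $\ip\theta x\le\Lambda^*(2x)-\Lambda^*(x)\le p$. Let $Y$ have law $e^{\ip\theta\cdot-\Lambda(\theta)}\mu$. It has mean $x$ and relative entropy $\Lambda^*(x)\le p$. Let $P$ be the spectral projection of $\Cov Y$ corresponding to $(e,\infty)$, and put $O=P(Y+G)$. By the Gaussian bound for differential entropy and Lemma \ref{tilt},
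\[
I(Y;O)\le\tfrac12\sum_{\lambda_i>e}\log(1+\lambda_i)\le8p .
\]
Thus $\E H(\law(Y|O)|\mu)\le9p$. Moreover $\E\,\Cov(Y|O)\preceq\Cov(Y-O)\preceq e\,\Id$.

For a vector $\eta$ and a matrix $Q\succeq0$, the function
\[
g_{\eta,Q}(z)=\log\int\exp\big(\ip\eta{y-z}-|y-z|_Q^2\big)\,d\mu(y)
\]
is concave by Pr\'ekopa's theorem. Apply (\ref{DV}) to $\law(Y|O)$ at $z=\E(Y|O)$, and then average over $O$. Jensen's inequality yields $g_{\eta,Q}(x)\ge-9p-e\,\tr Q$, that is,
\[
\Phi(\eta,Q):=g_{\eta,Q}(x)+3\,\tr Q\ge-9p+(3-e)\tr Q .
\]
For bounded $Q$ we have $\Phi\to\infty$ as $|\eta|\to\infty$, because $x$ is an interior point. So $\Phi$ attains its minimum. For a minimizer, let $\nu_x$ be proportional to $\exp(\ip\eta{y-x}-|y-x|_Q^2)\,\mu$. The first-order conditions say that $\nu_x$ has mean $x$ and covariance $\Gamma\preceq3\,\Id$, with $\tr Q(3\,\Id-\Gamma)=0$. Therefore $H(\nu_x|\mu)=-\Phi(\eta,Q)\le9p$. Finally, the logarithm of the density is a quadratic polynomial whose $L^1(\nu_x)$ norm is at most $9p+1$, and (\ref{reg}) applies.
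\end{proof}

Now let $Y$ be centered, log-concave and compactly supported, with invertible covariance. Eldan's stochastic localization \cite[Section 2]{E} provides a Brownian motion $W$ with the following properties. The conditional law $\mu_t$ of $Y$ given $(W_s)_{s\le t}$, $t\le1$, is proportional to $\exp(\ip{\theta_t}y-\frac12|y|^2_{Q_t})\law(Y)$. If $a_t$ and $\Gamma_t$ are its mean and covariance, then $Q_t=\int_0^t\Gamma_s^{-1}ds$ and
\[
da_t=\Gamma_t^{1/2}dW_t,\qquad
d\Gamma_t=\int(y-a_t)^{\otimes2}\ip{\Gamma_t^{-1/2}(y-a_t)}{dW_t}\,d\mu_t(y)-\Gamma_t\,dt .
\]
In particular $\E\Gamma_t=e^{-t}\Gamma_0$. The next computation is of a standard kind in this theory.

\begin{lemma}\label{loc}
Let $L$ be a matrix and $M_t=L\Gamma_tL^T$. For $t\le1$ and integers $m\ge2$,
\[
\E(\tr M_t)^2\lesssim(\tr M_0)^2,\qquad\E\,\tr M_t^m\le C_m\tr M_0^m .
\]
\end{lemma}
\begin{proof}
Under $\mu_t$ the vector $\xi=\Gamma_t^{-1/2}(y-a_t)$ is isotropic and log-concave. In an eigenbasis of $M_t$, the nonzero coordinates of $L(y-a_t)$ are $\sqrt{\lambda_i}\,\xi_i$, where the $\xi_i$ are coordinates of $\xi$ in an orthonormal system. The entry $(i,j)$ of $M_t$ has quadratic variation $\lambda_i\lambda_jw_{ij}\,dt$, where $w_{ij}=|\int\xi_i\xi_j\xi\,d\mu_t|^2$. By (\ref{dual}), $\sum_jw_{ij}\le8$. So the drift of $\tr M_t^m$ is at most
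\[
\frac m2\sum_{i,j}\sum_{l=1}^{m-1}\lambda_i^l\lambda_j^{m-l}w_{ij}\le8m^2\,\tr M_t^m .
\]
The drift of $(\tr M_t)^2$ is at most $|\int\xi\sum\lambda_i\xi_i^2\,d\mu_t|^2\le8|M_t|^2\le8(\tr M_t)^2$. Gronwall's lemma finishes the proof.
\end{proof}

We use this to split $Y$ into a subgaussian part and a small part. Localization was used to compare log-concave and Gaussian vectors in \cite{EL}; here we need to allow an arbitrary weight $D$.

\begin{lemma}\label{split}
Let $Y$ be as above with $\Cov Y\preceq\Id$, and let $D\succ0$. There are random vectors $U,R$ with $Y=U+R$, and a random matrix $0\preceq\Sigma\preceq2D^{-1}$ with $\E\Sigma\preceq2\,\Id$, such that for all $\theta$ and all integers $m\ge2$,
\begin{equation}\label{selfn}
\E\exp\big(\ip\theta U-\tfrac12|\theta|^2_\Sigma\big)\le1,\qquad\E|R|_D^2\le C_m\tr D^m .
\end{equation}
Consequently, if $q\ge1$ and $\#T\le e^q$, then
\begin{equation}\label{max}
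\E\max_{v\in T}|\ip vY|\le C_m\sqrt q\,\Big(\frac{\tr D^m}q\Big)^{1/(2m)}\max_{v\in T}|v|_{D^{-1}} .
\end{equation}
\end{lemma}
\begin{proof}
Put $M_t=D^{1/2}\Gamma_tD^{1/2}$ and $\bar M=\int_0^1M_t\,dt$. Let $P_t$ and $\bar P$ be their spectral projections corresponding to $[0,1]$. Define $U$ and $\Sigma$ by
\[
D^{1/2}U=\int_0^1P_tD^{1/2}da_t+\bar PD^{1/2}(Y-a_1),\qquad
D^{1/2}\Sigma D^{1/2}=\int_0^1P_tM_t\,dt+\bar P\bar M .
\]
Both bounds on $\Sigma$ are immediate. By the Brascamp--Lieb inequality and the operator convexity of the inverse, every exponential tilt of $\mu_1$ has covariance at most $Q_1^{-1}\preceq\int_0^1\Gamma_t\,dt$. Hence, given $W$, the Laplace transform of $D^{1/2}(Y-a_1)$ is at most $\exp(\frac12|\cdot|^2_{\bar M})$. Together with the exponential supermartingale of the stochastic integral, this gives the first part of (\ref{selfn}).

The two parts of $R=Y-U$ are orthogonal in $L^2$, and $M\mapsto\tr M^m$ is convex on nonnegative matrices. So
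\[
\E|R|_D^2\le\E\int_0^1\tr(\Id-P_t)M_t\,dt+\E\,\tr(\Id-\bar P)\bar M\le2\int_0^1\E\,\tr M_t^m\,dt,
\]
and Lemma \ref{loc} gives the second part.

Inequality (\ref{max}) is invariant under scaling of $D$, so assume $\tr D^m=q$. We have $\E e^{\ip\theta U}\le\exp|\theta|^2_{D^{-1}}$, so the union bound handles $U$. For $R$ use $|\ip vR|\le|v|_{D^{-1}}|R|_D$.
\end{proof}

The last lemma is proved by Talagrand's argument for the dual Sudakov inequality. Covering of centroid bodies by ellipsoids was studied in \cite{MMP}; we need a radius governed by $|B|$ rather than by $\tr B$.

\begin{lemma}\label{cover}
Let $B\succeq0$ and $q\ge1$. Every subset of $Z_q(X)$ contains a net for $|\cdot|_B$ of cardinality at most $e^{Cq}$ and radius $Cq^{1/4}|B|^{1/2}$.
\end{lemma}
\begin{proof}
We may assume that $B\succ0$ and $|B|^2=q$. Suppose that $x_1,\dots,x_N\in\frac14Z_q(X)$, with $N=\lceil e^{21q}\rceil$, are $L\sqrt q$-separated in $|\cdot|_B$. They are equally separated in the seminorm
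\[
\varphi(v)=\max_{i\ne j}\frac{|\ip{B(x_i-x_j)}v|}{|x_i-x_j|_B}.
\]
By (\ref{max}) with $D=B$ and $m=2$, the set $E_i=\{y\colon\varphi(y-x_i)\le C_0\sqrt q\}$ has $\nu_{x_i}(E_i)\ge1/2$ for an absolute constant $C_0$. As $H(\nu_{x_i}|\mu)\le9q$, it follows that $\mu(E_i)\ge e^{-20q}$. For $L>2C_0$ these sets are disjoint, which is impossible. A maximal separated subset is therefore the required net.
\end{proof}

Theorem \ref{W} is the case $K=Z_p(X)$ of the following statement.

\begin{prop}\label{net}
Let $X$ be regular, $p\ge2$, $A$ a matrix and $\emptyset\ne K\subseteq Z_p(X)$. There is $\cN\subseteq K$ with $\#\cN\le e^{Cp}$ such that for every centered log-concave $Y$ with $\Cov Y\preceq\Id$,
\begin{align}
\E\sup_{x\in K}|\ip x{AY}|&\le\E\max_{x\in\cN}|\ip x{AY}|+C\sqrt p\,|A|,\label{fine}\\
\E\max_{x\in\cN}|\ip x{AY}|&\lesssim\sqrt p\,\Big(|A|+\sup_{x\in K}|A^Tx|\Big).\label{coarse}
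\end{align}
\end{prop}
\begin{proof}
Assume $|A|=1$. Choose $\rho\succ0$ with $\rho\succeq A^TA$ and $\tr\rho\le2$, and set
\[
D=(p\rho)^{1/2},\qquad B=AD^{-1}A^T .
\]
Then $\tr D^2\le2p$ and $|B|\le|D^{-1/2}\rho D^{-1/2}|\le\sqrt{2/p}$. Let $q_k=2^{-k}p$ for $0\le k\le k_0$, where $1\le q_{k_0}<2$. By (\ref{reg}), $K\subseteq C2^kZ_{q_k}(X)$. Lemma \ref{cover} thus gives nets $\cN_k\subseteq K$ of cardinality at most $e^{Cq_k}$ and radius $C2^{3k/4}$ for the seminorm $|x|_B=|A^Tx|_{D^{-1}}$. Put $\cN=\cN_0$. The nets do not depend on $Y$, so by approximation we may assume that Lemma \ref{split} applies to $Y$.

We first prove (\ref{fine}). Let $\pi(x)$ be a point of $\cN$ nearest to $x$, with $\pi(x)=x$ on $\cN$. We may replace $K$ by a finite subset containing $\cN$, and treat $Y$ and $-Y$ separately. So it is enough to show that
\[
\E\ip zY\lesssim\sqrt p,\qquad\text{where }z=A^T(x-\pi(x)),
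\]
for any finitely valued function $x=x(Y)\in K$. Write $Y=U+R$ as in Lemma \ref{split}. Since $|z|_{D^{-1}}\lesssim1$, we have $\E\ip zR\lesssim\E|R|_D\lesssim\sqrt p$.

Given $(Y,U,\Sigma)$, sample $\tilde X$ from $\nu_{x/4}$ and put $V=A^T(4\tilde X-\pi(x))$. Its conditional mean is $z$ and its conditional covariance is at most $48A^TA$. Hence $\E\ip VU=\E\ip zU$ and
\[
\E|V|_\Sigma^2\le2\,\E|z|^2_{D^{-1}}+48\,\E\,\tr A\Sigma A^T\lesssim1 .
\]
Moreover $I(V;(U,\Sigma))\le\E H(\nu_{x/4}|\mu)+\log\#\cN\lesssim p$. Apply (\ref{DV}) to the joint law of $V$ and $(U,\Sigma)$ and the product of their laws. By (\ref{selfn}),
\[
\sqrt p\,\E\ip VU-\frac p2\,\E|V|_\Sigma^2\le I(V;(U,\Sigma))\lesssim p ,
\]
which proves (\ref{fine}).

For (\ref{coarse}) let $\sigma=\sup_K|A^Tx|$. Join each point of $\cN_k$ to a nearest point of $\cN_{k+1}$, and each point of $\cN_{k_0}$ to $0$. At level $k$ there are at most $e^{Cq_k}$ links, and their images $v$ under $A^T$ satisfy $|v|\le2\sigma$ and $|v|_{D^{-1}}\lesssim2^{3k/4}$. At the last level this holds because $|x|\lesssim p$ on $Z_p(X)$. By H\"older's inequality,
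\[
|v|_{D^{-1/3}}\le|v|^{2/3}|v|_{D^{-1}}^{1/3}\lesssim\sigma^{2/3}2^{k/4}.
\]
Now (\ref{max}), with the weight $D^{1/3}$ and $m=6$, bounds the left side of (\ref{coarse}) by
\[
C\sum_k\sqrt{q_k}\;2^{k/12}\,\sigma^{2/3}2^{k/4}=C\sqrt p\,\sigma^{2/3}\sum_k2^{-k/6}\lesssim\sqrt p\,(1+\sigma).\qedhere
\]
\end{proof}

\section{Moment and tail estimates for chaoses}\label{chaos}
\subsection{Chaoses of arbitrary order}

For $J\subseteq[d]=\{1,\dots,d\}$ write $\mathcal H_J=\bigotimes_{i\in J}\R^{n_i}$. Tensor factors are always put back in their natural order.

\begin{defi}
For $I\subseteq[d]$ and a partition $\cP$ of $[d]\setminus I$ into nonempty sets, let
\[
\|A\|_{I,\cP,p}=\sup\Big\{\Big\langle A,\bigotimes_{i\in I}x_i\otimes\bigotimes_{J\in\cP}t_J\Big\rangle\colon x_i\in Z_p(X_i),\ t_J\in\mathcal H_J,\ |t_J|\le1\Big\},
\]
and put
\[
m_p(A)=\sum_{I,\cP}p^{\#\cP/2}\|A\|_{I,\cP,p}.
\]
\end{defi}

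The terms with $I=\emptyset$ form Lata\l a's expression for the moments of a Gaussian chaos. We denote the corresponding norms by $\|A\|_\cP$. Our main result is the following.

\begin{theorem}\label{main}
Let $X_1,\dots,X_d$ be independent isotropic log-concave vectors. For every tensor $A$ and $p\ge2$,
\begin{equation}\label{upper}
\|\ip A{X_1\otimes\dots\otimes X_d}\|_p\le C\,m_p(A),
\end{equation}
where $C$ depends only on $d$. If for some $0<\kappa\le1$
\begin{equation}\label{super}
\|\ip\theta{X_i}\|_p\ge\kappa\sqrt p\,|\theta|\qquad\text{for all $i$ and $\theta$},
\end{equation}
then the left side of (\ref{upper}) is also at least $c\kappa^dm_p(A)$.
\end{theorem}

The induction below follows the Gaussian smoothing scheme of Meller \cite[Section 3]{M}; see also Aden-Ali \cite{AA}. Lemma \ref{shift} allows us to smooth points of a centroid body, and Theorem \ref{W} takes the place of the independence of coordinates.

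\begin{proof}
We begin with the lower bound. Put $X_J=\bigotimes_{i\in J}X_i$. Conditioning on all factors but one and using (\ref{super}), we get $\|\ip T{X_J}\|_p\ge\kappa\sqrt p\,|T|$. So $Z_p(X_J)$ contains the ball of radius $\kappa\sqrt p$. Integrating successively over the independent vectors $X_i$, $i\in I$, and $X_J$, $J\in\cP$, gives $\|S\|_p\ge(\kappa\sqrt p)^{\#\cP}\|A\|_{I,\cP,p}$.

For $d=1$ the upper bound follows from the definition of $Z_p$. Let $d\ge2$ and assume that it holds for all smaller orders.

\medskip\noindent\emph{Step 1: smoothing.}
We may assume that $X_2,\dots,X_d$ are regular. Conditionally on $X_1$, the induction hypothesis bounds $\|S\|_p$ by a bounded number of terms $C\|\varphi(X_1)\|_p$, where
\[
\varphi(x)=\sup\Big\{\Big\langle A,x\otimes\bigotimes_{J\in\cJ}t_J\Big\rangle\colon t_J\in K_J\Big\}.
\]
Here $\cJ$ is a partition of $\{2,\dots,d\}$, and each block is of one of two types. Either $J=\{i\}$ and $K_J=\frac14Z_p(X_i)$, and then we let $V_J$ be a copy of $X_i$. Or $K_J$ is the ball of radius $\sqrt p$ in $\mathcal H_J$, and then we let $V_J$ be standard Gaussian in $\mathcal H_J$. In both cases each $t\in K_J$ is the mean of a measure $\nu_t$ with the properties listed in Lemma \ref{shift}, relative to $\law(V_J)$. In the second case take $\nu_t=\law(t+V_J)$.

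Fix such a $\varphi$. By (\ref{reg}) and the Paley--Zygmund inequality, the event $\{\varphi(X_1)\ge\frac12\|\varphi(X_1)\|_p\}$ has probability at least $e^{-Cp}$. Let $\xi$ be distributed as $X_1$ conditioned on this event, and choose measurable maximizers $t_J=t_J(\xi)$ in $\varphi(\xi)$. Given $\xi$, sample independent vectors $Y_J=t_J+N_J$ from $\nu_{t_J}$. Put $Y=(Y_J)_{J\in\cJ}$ and $x=\E(\xi|Y)$. Then
\begin{equation}\label{smooth}
\tfrac12\|\varphi(X_1)\|_p\le\E\Big\langle A,\xi\otimes\bigotimes_JY_J\Big\rangle
=\sum_{\cS\subseteq\cJ}\E\Big\langle A_\cS,x\otimes\bigotimes_{J\in\cS}N_J\Big\rangle ,
\end{equation}
where $A_\cS$ is the contraction of $A$ with the tensors $t_J$, $J\notin\cS$.

We record two estimates. First, $h=H(\law(\xi|Y)|\law(X_1))$ satisfies
\begin{equation}\label{h}
\|h\|_2\lesssim p .
\end{equation}
Indeed, let $r$ be the density of $Y$ with respect to $\bigotimes_J\law(V_J)$. By Bayes' formula,
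\[
0\le h\le Cp+\sum_J\E\Big(\log\frac{d\nu_{t_J}}{d\law(V_J)}(Y_J)\,\Big|\,Y\Big)-\log r(Y).
\]
The sum has $L^2$ norm at most $Cp$, and $\p(-\log r(Y)>s)\le e^{-s}$. Second, conditionally on $\xi$, (\ref{reg}) and (\ref{ent}) give for every seminorm $\psi$
\begin{equation}\label{noise}
\|\psi(N_J)\|_2\lesssim\E\psi(N_J)\le2\,\E\psi(Y_J)\lesssim\|\psi(V_J)\|_p .
\end{equation}

\medskip\noindent\emph{Step 2: one of the vectors is Gaussian.}
By relabelling, let $X_1$ be standard Gaussian. Then $|x|^2\le2h$ by (\ref{DV}). Given $\xi$, the $N_J$ are independent and centered, with covariance at most $3\,\Id$. By the Cauchy--Schwarz inequality, the term $\cS$ in (\ref{smooth}) is at most $C\sqrt p\,(\E|A_\cS|^2)^{1/2}$. But $\sqrt p\,|A_\cS|\le m_p(A)$, as one sees by merging $\{1\}$ and the blocks of $\cS$ into a single block. So (\ref{upper}) holds in order $d$ whenever one of the vectors is standard Gaussian.

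\medskip\noindent\emph{Step 3: the general case.}
By (\ref{ent}), $x\in C(1+h/p)Z_p(X_1)$. In view of (\ref{h}) and the Cauchy--Schwarz inequality, it suffices to show that, conditionally on $\xi$,
\begin{equation}\label{goal}
\Big\|\sup_{z\in Z_p(X_1)}\Big\langle A_\cS,z\otimes\bigotimes_{J\in\cS}N_J\Big\rangle\Big\|_2\lesssim m_p(A).
\end{equation}
This is clear for $\cS=\emptyset$. Otherwise choose $J_0\in\cS$. For any matrix $M$, (\ref{reg}) and Theorem \ref{W} give
\begin{align*}
\Big\|\sup_{z\in Z_p(X_1)}\ip z{MN_{J_0}}\Big\|_2
&\lesssim\sqrt p\,\Big(|M|+\sup_{z\in Z_p(X_1)}|M^Tz|\Big)\\
&\le2\sqrt p\,\big\||M^TX_1|\big\|_p\lesssim\|\ip{X_1}{MG}\|_p .
\end{align*}
Use this with the other $N_J$ fixed. The result is a seminorm in each of them, so we can apply (\ref{noise}) to them one after another. Thus the left side of (\ref{goal}) is at most
\[
C\Big\|\Big\langle A_\cS,X_1\otimes G\otimes\bigotimes_{J\in\cS\setminus\{J_0\}}V_J\Big\rangle\Big\|_p,
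\]
where $A_\cS$ is fixed, $G\in\mathcal H_{J_0}$ and all the vectors are independent.

This is a chaos of order at most $d$ with a Gaussian factor, so Step 2 or the induction hypothesis applies. In each term of the resulting bound, $A_\cS$ is tested on a product of points of the bodies $Z_p(X_i)$ and tensors of norm at most $C\sqrt p$, placed on disjoint sets of indices. The tensors $t_J$, $J\notin\cS$, are of the same kind. Every such term is therefore at most $Cm_p(A)$, which proves (\ref{goal}).
\end{proof}

The Chebyshev and Paley--Zygmund inequalities, together with (\ref{reg}), turn the theorem into tail bounds.

\begin{cor}
In the setting of Theorem \ref{main}, $\p(|S|>Cm_p(A))\le e^{-p}$. Under (\ref{super}) we also have $\p(|S|\ge c\kappa^dm_p(A))\ge e^{-Cp}$.
\end{cor}

We can also identify the worst case for each fixed tensor. Let $w(\cP)$ be the number of blocks of $\cP$, with the one-element blocks counted twice.

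\begin{cor}\label{worst}
For every $A$ and $p\ge2$,
\[
\sup\|S\|_p\asymp\sum_{\cP}p^{w(\cP)/2}\|A\|_\cP,
\]
where the supremum is over independent isotropic log-concave $X_1,\dots,X_d$ and the sum is over partitions of $[d]$. In particular, for all such vectors and $t>0$,
\[
\p(|S|\ge t)\le2\exp\Big(-c\min_\cP\big(t/\|A\|_\cP\big)^{2/w(\cP)}\Big).
\]
\end{cor}
\begin{proof}
The upper bound holds because $|x|\lesssim p$ on $Z_p(X_i)$. For the lower bound fix $\cP$ and unit tensors $t_J$ attaining $\|A\|_\cP$. Let $X_i$ have independent symmetric exponential coordinates of variance one in an orthonormal basis, chosen to contain $t_{\{i\}}$ if $\{i\}\in\cP$. By \cite{GK}, (\ref{super}) holds with an absolute $\kappa$, and $cp\,t_{\{i\}}\in Z_p(X_i)$. The lower bound of Theorem \ref{main} applies.
\end{proof}

\paragraph{Remark} For $d=2$ the bound of Corollary \ref{worst} is $\sqrt p\,|A|+p^2\|A\|_{\rm op}$. Paouris' inequality gives only $p|A|+p^2\|A\|_{\rm op}$, and so does a direct use of the dimension-free Poincar\'e inequality \cite{BKL}. The latter bound misses the Gaussian part of the tail.

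\paragraph{Remark} Condition (\ref{super}) holds with an absolute $\kappa$ for $(X+G)/\sqrt2$, whatever the isotropic log-concave vector $X$. So $m_p(A)$ is always equivalent to the $p$-th moment of the chaos generated by the vectors $X_i+G_i$. For $p\le n$ the condition also holds for the isotropic uniform distributions on $\ell_r^n$ balls, $1\le r\le2$ \cite{BGMN}. It cannot simply be dropped, as a single coordinate of a cube shows. We give a formula that is two-sided without (\ref{super}) only for $d=2$; for $d\ge3$ we leave this open.

\subsection{Chaoses of order two}

\begin{theorem}\label{two}
Let $X,Y$ be independent isotropic log-concave vectors, and let $A$ be a matrix with singular values $s_1\ge s_2\ge\dots$. For $p\ge2$,
\[
\|\ip X{AY}\|_p\asymp\sup_{x\in Z_p(X),\,y\in Z_p(Y)}\ip x{Ay}+\sqrt p\,\Big(\sum_{l>p}s_l^2\Big)^{1/2}.
\]
\end{theorem}
\begin{proof}
Assume that $X$ and $Y$ are regular. Denote the supremum by $\sigma$, and put $k=\lfloor p\rfloor$ and $\tau^2=\sum_{l>k}s_l^2$.

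\medskip\noindent\emph{Upper bound.} Carry out Step 1 above for $\varphi(x)=\frac14\sup_{y\in Z_p(Y)}\ip x{Ay}$, and call the single noise vector $N$. The term $\cS=\emptyset$ in (\ref{smooth}) is at most $C\sigma$. As in Step 3, and by (\ref{reg}), it remains to bound $\E\sup_{z\in Z_p(X)}\ip z{AN}$ conditionally on $\xi$.

Let $P$ be the projection onto the span of the first $k$ left singular vectors of $A$ (of all of them, if there are fewer). A volume argument gives $\cN'\subseteq Z_p(X)$ with $\#\cN'\le5^k$ and $PZ_p(X)\subseteq P\cN'+\frac12PZ_p(X)$. Iterating, we can write each $z\in Z_p(X)$ as
\[
z=\sum_{j\ge0}2^{-j}z_j+z',\qquad z_j\in\cN',\quad z'\in3K,\quad K=Z_p(X)\cap\ker P .
\]
Apply (\ref{fine}) to $K$ and the matrix $(\Id-P)A$, and let $\psi(y)=\max_{z\in\cN\cup\cN'}|\ip z{Ay}|$. By (\ref{noise}),
\[
\E\sup_{z\in Z_p(X)}\ip z{AN}\lesssim\E\psi(N)+\sqrt p\,\tau\lesssim\|\psi(Y)\|_p+\sqrt p\,\tau .
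\]
Finally $\|\psi(Y)\|_p\lesssim\sigma$, because $\#(\cN\cup\cN')\le e^{Cp}$.

\medskip\noindent\emph{Lower bound.} Clearly $\|S\|_p\ge\sigma$. Put $q=\varepsilon p$, with a small absolute constant $\varepsilon$ chosen below. If $q<1$, the bound $\|S\|_p\ge|A|$ suffices. Otherwise we may assume that $\tau>0$ and rescale $A$ so that $\tau^2=8e^2q$. We have to show that $\|S\|_p\gtrsim q$.

Let $\Omega=\{\theta\colon\|\ip\theta X\|_q\le cq\}$. By (\ref{exp}), for small $c$ we have $\Lambda(2\theta)\le q$ on $\Omega$. By convexity $\Lambda(\theta)\le q$ and $\ip\theta{\nabla\Lambda(\theta)}\le q$ there. Lemma \ref{tilt} shows that on $\Omega$ the matrix $\nabla^2\Lambda$ has at most $8q$ eigenvalues below $1/e$.

Choose a contraction $L$ such that $LA$ has singular values $\min(s_l,\tau/\sqrt k)$. Run the stochastic localization of $Y$ and put $M_t=LA\Gamma_tA^TL^T$. Then $\tau^2\le\tr M_0\le2\tau^2$ and $|M_0|^2\le2\tau^4/k$. The ordered eigenvalues of $A\Gamma_tA^T$ dominate those of $M_t$, so for $\theta\in\Omega$,
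\[
e\,\tr\big(\nabla^2\Lambda(\theta)A\Gamma_tA^T\big)\ge\sum_{l>8q}\lambda_l(M_t)\ge\tr M_t-\sqrt{8q}\,|M_t| .
\]
Let $\zeta$ be the exit time of $Aa_t$ from $\Omega$, and let $\delta=\p(\zeta<1)$. It\^o's formula and Lemma \ref{loc} give
\[
2eq\ge2e\,\E\Lambda(Aa_{\zeta\wedge1})\ge\int_0^1\E\big(\mathbf 1_{\{\zeta\ge1\}}\tr M_t-\sqrt{8q}\,|M_t|\big)dt\ge\tau^2\big(e^{-1}-C\sqrt\delta-C\sqrt\varepsilon\big).
\]
For $\varepsilon$ small enough this forces $\delta\ge c$. The norm defining $\Omega$, evaluated at $Aa_t$, is a submartingale. Doob's inequality therefore yields
\[
cq\,\delta\le\E_Y\big(\E_X|\ip X{AY}|^q\big)^{1/q}\le\|S\|_p.\qedhere
\]
\end{proof}

\section{An application}\label{appl}

We close by passing from bilinear forms to quadratic forms in one vector. The usual decoupling theorems need independent coordinates. The Hanson--Wright inequality of \cite{A2} needs Gaussian concentration for convex functions, which a log-concave vector may lack. Nevertheless, the following decoupling inequality holds.

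\begin{theorem}\label{dec}
If $X$ is a log-concave vector and $X'$ is an independent copy of it, then for $p\ge2$,
\[
\big\||X|^2-\E|X|^2\big\|_p\lesssim\|\ip X{X'}\|_p .
\]
\end{theorem}
\begin{proof}
By approximation, let $\mu=\law(X)$ be compactly supported and full-dimensional. Put $b_p=\|\ip X{X'}\|_p$. We will find a number $u_p$ such that
\begin{equation}\label{dev}
\p\big(\big||X|^2-u_p\big|>Cb_p\big)\le3e^{-p}.
\end{equation}
Since $3e^{-p}<1/2$, we may then replace $u_p$ by a median of $|X|^2$. The theorem follows by integration, because $b_q\lesssim(q/p)^2b_p$ for $q\ge p$.

Rescale so that $b_p=c_0p$, with $c_0$ small. The convex set $\Omega=\{\theta\colon\|\ip\theta X\|_p\le eb_p\}$ has $\mu(\Omega)\ge1-e^{-p}$. Let $\mu'=\mu(\cdot|\Omega)$ and $u_p=\int|x|^2d\mu'$. Consider $\nu=\mu'(\cdot|E)$, where $\mu'(E)\ge e^{-p}$, and let $X_\nu$ have law $\nu$. It is enough to show that
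\begin{equation}\label{cond}
\big|\E|X_\nu|^2-u_p\big|\lesssim p,
\end{equation}
since (\ref{dev}) then follows by considering $E=\{\pm(|x|^2-u_p)>Cp\}$.

The density of $\sqrt tX_\nu+G$ with respect to $\gamma=\law(G)$ is $o\mapsto\int\exp(\sqrt t\ip ox-t|x|^2/2)\,d\nu(x)$. Jensen's inequality in $G$, the bound $\nu\le e^{2p}\mu$ and (\ref{exp}) give, for $t\le3$,
\begin{equation}\label{close}
H\big(\law(\sqrt tX_\nu+G)\,|\,\gamma\big)\le\E\log\int e^{t\ip{X_\nu}x}d\nu(x)\le3p .
\end{equation}
This includes the case $\nu=\mu'$.

Let $\mu_{\theta,t}$ be proportional to $\exp(\ip\theta x-t|x|^2/2)\,\mu'$. Write $a$ and $\Gamma$ for its mean and covariance, and set
\[
\Psi(\theta,t)=|a|^2+|\Gamma|^2,\qquad F(\theta,t)=\int|x|^2d\mu_{\theta,t}.
\]
For $t\ge1/2$ the Brascamp--Lieb inequality gives $\Gamma\preceq2\,\Id$, so $\Var_{\mu_{\theta,t}}|x|^2\lesssim\Psi$ by Theorem \ref{letwin}. The derivatives of $a$, $\Gamma$ and $F$ are covariances with linear functions or with $|x|^2$. Hence (\ref{dual}) and the Cauchy--Schwarz inequality give, for $t\ge1/2$,
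\begin{equation}\label{lip}
|\nabla_\theta\sqrt\Psi|\lesssim1,\qquad|\partial_t\Psi|\lesssim\Psi,\qquad|\nabla_\theta F|\lesssim\sqrt\Psi .
\end{equation}
The second derivative of $\lambda\mapsto\log\int e^{\lambda|x|^2}d\mu_{\theta,t}$ is the variance of $|x|^2$ under $\mu_{\theta,t-2\lambda}$. So for $t\ge1$,
\begin{equation}\label{post}
\log\int\exp\big(\pm\tfrac14(|x|^2-F(\theta,t))\big)\,d\mu_{\theta,t}\lesssim\Psi(\theta,t).
\end{equation}

Put $\Theta_\nu=tX_\nu+\sqrt tG$ and $\Theta=\Theta_{\mu'}$. Then $\mu_{\Theta,t}$ is the conditional law of $X_{\mu'}$ given $\Theta$. We use two standard identities for the Gaussian channel (see \cite{GSV} for the first), in which $a$ and $\Gamma$ are evaluated at $(\Theta,t)$:
\[
\frac d{dt}H\big(\law(\sqrt tX_{\mu'}+G)\,|\,\gamma\big)=\frac12\E|a|^2,\qquad\frac d{dt}\E|a|^2=\E|\Gamma|^2 .
\]
With (\ref{close}) they show that $\E|a|^2\le6p$ for $t\le2$. Hence $\E\Psi(\Theta,t)\le12p$ for some $t\in[1,2]$, which we now fix.

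By (\ref{close}) and Talagrand's inequality $W_2^2(\cdot,\gamma)\le2H(\cdot|\gamma)$ \cite{T}, there is a coupling with $\E|\Theta_\nu-\Theta|^2\lesssim p$. Since $\E F(\Theta,t)=u_p$, (\ref{lip}) implies
\[
\E\Psi(\Theta_\nu,t)\lesssim p,\qquad|\E F(\Theta_\nu,t)-u_p|\lesssim p .
\]
By the chain rule for entropy, $\E H(\law(X_\nu|\Theta_\nu)\,|\,\mu_{\Theta_\nu,t})\le H(\nu|\mu')\le p$. Therefore (\ref{DV}) and (\ref{post}) give $\big|\E|X_\nu|^2-\E F(\Theta_\nu,t)\big|\lesssim p$, and (\ref{cond}) follows.
\end{proof}

Write a symmetric matrix as $A=A_+-A_-$, its positive part minus its negative part. Applying Theorem \ref{dec} to $A_\pm^{1/2}X$, and then Theorem \ref{two}, we obtain a Hanson--Wright inequality.

\begin{cor}
Let $X$ be isotropic and log-concave, and let $A$ be symmetric. For $p\ge2$,
\[
\|\ip{AX}X-\tr A\|_p\lesssim\sqrt p\,|A|+\sup_{x\in Z_p(X)}\ip{(A_++A_-)x}x .
\]
In particular, for $t>0$,
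\[
\p\big(|\ip{AX}X-\tr A|\ge t\big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{|A|^2},\sqrt{\frac t{\|A\|_{\rm op}}}\Big\}\Big).
\]
\end{cor}

\paragraph{Remark} Gaussian tilts and Theorem \ref{letwin} were used by Brazitikos and Milman \cite{BM} to obtain small-ball deviation estimates for $|X|$. For upper deviations the natural tilts are not log-concave, and the proof above gets around this through (\ref{close}).

\end{document}
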